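# Bright Discrete Solitons in Spatially Modulated DNLS Systems at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete nonlinear Schrödinger lattice with a defocusing coefficient $g_n$ that grows away from the origin, without assuming that the coupling $\epsilon$ is small. We characterize the exact existence interval $(0,\epsilon_N]$ of the in-phase state on $2N+1$ central sites and prove that $\epsilon_N<1/5$. For exponential profiles these thresholds decrease with $N$. For power laws they eventually increase, but saturate at a universal value $\epsilon_*$. Moreover, for power laws and $1/16<\epsilon<\epsilon_*$, the number of unstable eigenvalues tends to infinity with the width. In contrast, when $\sum 1/g_n<\infty$, the state with all sites excited exists, is unique and is nonlinearly stable at every coupling and in every dimension. Finally, we show that the reported "double pitchfork" of the single-site branch consists of two distinct bifurcations, with an instability window between them.

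## I. Introduction & Background

The discrete nonlinear Schrödinger (DNLS) equation is the basic model of localization in waveguide arrays and in condensates held in optical lattices [1]. Its multi-site solitons are usually constructed from the anti-continuum (AC) limit of zero coupling [2], near which their stability is well understood [3]. Their fate at larger coupling is known mainly from numerical continuation [4].

A defocusing nonlinearity also supports bright solitons if its strength grows fast enough at infinity [5]. Lattices with exponential growth were studied numerically and variationally in [6], and from the two-dimensional AC limit in [7]. The closest earlier work is that of Kevrekidis, Horne, Whitaker, Hoq and Kip [8]. They computed the small eigenvalues of few-site states to leading order in $\epsilon$. For $g_n=1+10n^2$ they observed numerically that broader states survive to larger coupling, and that the "extended" state persists and remains stable. They left open the analysis of that state, the comparison of power-law with exponential profiles, and higher dimensions.

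Here we address these questions with proofs valid at finite coupling.

1. Theorems 1 and 2 give sharp existence intervals for the centered in-phase states. They prove the broadening trend of [8] for its profile, show that the trend saturates, and show that it is reversed for exponential profiles.
2. Theorem 3 shows that wide states are unstable over most of their existence interval. It also covers the homogeneous lattice.
3. Theorems 4 and 5 treat the extended state at all couplings and in all dimensions. They exclude the oscillatory instability reported for this state in [6]. They also show that for power laws its spectrum is not discrete, contrary to the expectation in [8].
4. Theorem 6 resolves the end of the single-site branch, which turns out not to be stable throughout its existence.

Several tools are borrowed. Minimal solutions of convex problems are classical [9]. The energy splitting in Theorem 4 is a lattice form of that of Lassoued and Mironescu [10], and the stability argument follows Cazenave and Lions [11]. The mechanism behind Theorem 3 is known for gap solitons [12] and for "black-hole lasers" [13]. Gluing theory describes the eigenvalues that a wide pulse inherits from its fronts [14] and the curves along which the others accumulate [15]. Here those curves lie on the imaginary axis, so a further argument is needed to obtain instability.

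Section II contains the general theory. Section III treats the profile of [8] explicitly, and Section IV lists open problems.

## II. Theoretical Analysis

We consider
$$i\dot u_n=-\epsilon\Delta u_n+g_n|u_n|^2u_n,\qquad n\in\mathbb Z^d,\quad g_n>0.\tag{1}$$
Here $\Delta=A-2d$, and $A$ sums over nearest neighbors. A positive frequency can be scaled to one, so real standing waves $u=e^{-it}v$ obey
$$v_n=-\epsilon\Delta v_n+g_nv_n^3.\tag{2}$$
The stability problem, posed in $\ell^2$, is
$$\lambda a=L_-b,\qquad \lambda b=-L_+a,\qquad L_\pm=-\epsilon\Delta-1+(2\pm1)gv^2.\tag{3}$$

We often use the ground-state representation. If $T$ is a real diagonal operator minus $cA$, if $w>0$, and if $u$ has finite support, then
$$\langle u,Tu\rangle=c\sum_{\text{edges}}w_nw_m\Big|\frac{u_n}{w_n}-\frac{u_m}{w_m}\Big|^2+\sum_n\frac{(Tw)_n}{w_n}|u_n|^2.\tag{4}$$

### A. Existence intervals

In parts A–C we take $d=1$, with $g$ even and nondecreasing in $|n|$. We write
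$$r_n=\sqrt{g_{n+1}/g_n}\ \ (n\ge0),\qquad f(\tau)=\tau-\tau^3,\qquad f_*=\max_{[0,1]}f=\frac{2}{3\sqrt3}.$$
For $N\ge1$, an *$N$-plateau* is a solution of (2) with $v_n>0$ for $|n|\le N$ and $(-1)^{|n|-N}v_n>0$ for $|n|>N$. Neither symmetry nor decay is assumed.

**Theorem 1.** *There is $\epsilon_N\in[0,1/5)$ such that, for $\epsilon>0$, an $N$-plateau exists if and only if $\epsilon\le\epsilon_N$. Moreover:*

*(a) $\epsilon_N>0$ if and only if $\sup_{n\ge1}g_n^{1/n}<\infty$. In that case the AC pattern $g_n^{-1/2}\mathbf 1_{|n|\le N}$ continues to a branch of even plateaus. Its components are analytic on $(0,\epsilon_N)$ and continuous on $[0,\epsilon_N]$.*

*(b) If $r_n\le r_N$ for all $n>N$, this branch ends in a nondegenerate fold. There it joins the branch whose AC pattern also has the sites $\pm(N+1)$ excited, with negative sign.*

*Proof.* We reduce (2) to one scalar equation.

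*Step 1: a priori bounds.* For a plateau, (2) at site $N+1$ forces $\epsilon<1/2$. Put
$$\alpha=\frac{\epsilon}{1-2\epsilon},\quad \gamma_n=\frac{g_n}{g_{N+1}},\quad x_n=|v_n|\sqrt{\frac{g_{N+1}}{1-2\epsilon}},\quad y_n=\sqrt{\gamma_n}\,x_n,\quad \tau_\pm=x_{\pm(N+1)}.$$
Then (2) splits into a core and two tails:
$$\gamma_nx_n^3-x_n=\alpha(x_{n-1}+x_{n+1}),\qquad |n|\le N,\tag{5}$$
$$x_n=\gamma_nx_n^3+\alpha(x_{n-1}+x_{n+1}),\qquad |n|>N.\tag{6}$$
In (5), the values $x_{\pm(N+1)}$ are to be replaced by $-\tau_\pm$.

Equation (6) gives $y_n<1$ in the tails, so $\tau_\pm<1$. Equation (5) gives $y_n>1$ for $|n|<N$. Since $x_{\pm(N-1)}>1>\tau_\pm$, it also gives $y_{\pm N}>1$. Hence $x_N>r_N$, while $x_{N+2}\ge\alpha\tau_+$. At site $N+1$ we obtain $f(\tau_+)\ge\alpha r_N+\alpha^2\tau_+$, and therefore
$$\alpha r_N\le f_*(1-\alpha^2)^{3/2}.\tag{7}$$
This forces $\alpha<1/3$, that is, $\epsilon<1/5$.

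*Step 2: the core.* Let $0\le\alpha\le1/3$ and $\tau_\pm\in[0,1]$. The sequence $\gamma_n^{-1/2}$ is a subsolution of (5), and a large constant is a supersolution. Monotone iteration gives a solution with all $y_n\ge1$.

In the range $y_n\ge1$, the linearization has diagonal entries $3y_n^2-1\ge2$ and off-diagonal entries $-\alpha$. It therefore obeys the maximum principle, and sub- and supersolutions in this range are ordered. Consequently the solution is unique, analytic in the parameters, nonincreasing in $\tau_\pm$ and nondecreasing in $\alpha$.

Let $C_N(\tau,\alpha)\ge r_N$ be the value of $x_N$ when $\tau_\pm=\tau$. Differentiating (5) in $\tau$ gives $|x_n'|\le\alpha/(2-2\alpha)\le3\alpha/4$. We differentiate again and use $\gamma_nx_n\le y_n^2$ and $3y_n^2-1-2\alpha\ge\frac43y_n^2$. This gives
$$|\partial_\tau^2C_N|\le\max_n\frac{6\gamma_nx_n(x_n')^2}{3y_n^2-1-2\alpha}\le3\alpha^2.\tag{8}$$

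*Step 3: the tail.* Fix $x_{N+1}=\tau$ and iterate (6) on $n\ge N+2$, starting from zero. The iterates are polynomials in $(\tau,\alpha)$ whose coefficients are nonnegative and do not decrease along the iteration. Their limit, the *minimal tail*, is thus given by power series with nonnegative coefficients. It lies below every nonnegative supersolution.

Let $X_N(\tau,\alpha)\in[\alpha\tau,\infty]$ be its value at $N+2$. Since $x_n\ge\alpha x_{n+1}$, the whole tail is finite and solves (6) whenever $X_N<\infty$.

We will need the following *tail estimate*. Suppose that $r_n\le r$ for $n>N$, that $0<\alpha\le1/3$, and that $\alpha r\le f(\tau)$. Then the minimal tail is finite and analytic near $(\tau,\alpha)$, and
$$y_{N+1+k}\le(2/3)^k,\qquad 1-3y^2-\alpha A\ge\tfrac1{50}\ \text{ on }\ell^2(n\ge N+2).\tag{9}$$

To prove this, take $\bar x_{N+1+k}=\tau\,(2/(3r))^k$. Since $\gamma_{N+1+k}\le r^{2k}$,
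$$\bar x-\gamma\bar x^3-\alpha A\bar x\ge p\,\bar x,\qquad p=\tfrac79-\tfrac49\tau^2-\tfrac32f(\tau).$$
With $t=\tau-\frac23$ we have $p\ge\frac2{81}-\frac5{54}t+\frac{14}9t^2>\frac1{50}$. So $\bar x$ is a strict supersolution, also for nearby parameters, and the first bound follows. By convexity, $w=\bar x-x\ge0$ satisfies $(1-3y^2-\alpha A)w\ge\bar x/50$. Hence $w>0$, and (4) gives the second bound.

*Step 4: matching.* Define
$$\Phi_N(\tau,\alpha)=f(\tau)-\alpha\,[C_N(\tau,\alpha)+X_N(\tau,\alpha)].\tag{10}$$
This function is upper semicontinuous, and strictly decreasing in $\alpha$ where finite. For $\alpha>0$ it is negative when $\tau\le\alpha$. For $\tau\ge\alpha$ it is strictly concave in $\tau$ where finite, because (8) gives $\partial_\tau^2\Phi_N\le-6\tau+3\alpha^3$.

Suppose a plateau exists with, say, $\tau_+\ge\tau_-$. Then $x_N\ge C_N(\tau_+,\alpha)$ and $x_{N+2}\ge X_N(\tau_+,\alpha)$, so $\Phi_N(\tau_+,\alpha)\ge0$. Conversely, suppose $\Phi_N(\tau^*,\alpha)\ge0$. Then $\Phi_N$ is continuous on $[0,\tau^*]$ and has a root there, which gives an even plateau. The first assertion therefore holds with
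$$\alpha_N=\max\{\alpha:\ \max_\tau\Phi_N(\tau,\alpha)\ge0\},\qquad \epsilon_N=\frac{\alpha_N}{1+2\alpha_N}.\tag{11}$$

(a) Any tail satisfies $\alpha^k\tau\le x_{N+1+k}<\gamma_{N+1+k}^{-1/2}$, so $g$ grows at most exponentially if $\alpha_N>0$. Conversely, let $\gamma_{N+1+k}\le R^{2k}$. Then $\frac12(2R)^{-k}$ is a tail supersolution for small $\alpha$, and $\Phi_N(\frac12,\alpha)>0$ for small $\alpha$.

For $0<\alpha<\alpha_N$, the smallest root $\tau(\alpha)$ lies in the interior of the domain of convergence of $X_N$. Concavity gives $\partial_\tau\Phi_N>0$ there. So $\tau(\alpha)$ is analytic and increasing, and it extends continuously to $\alpha_N$. For any fixed small $\tau>0$, $\Phi_N$ is positive once $\alpha$ is small. Hence $\tau(\alpha)\to0$ as $\alpha\to0$, which identifies the AC pattern.

(b) The inequality $\Phi_N\ge0$ implies $\alpha r_N\le f(\tau)$. By the tail estimate, $\Phi_N$ is analytic near every such point with $\alpha>0$. It therefore has exactly two roots for $0<\alpha<\alpha_N$. They merge at $\alpha_N$, where $\partial_\tau\Phi_N=0$, $\partial_\tau^2\Phi_N<0$ and $\partial_\alpha\Phi_N<0$. For each $\tau\in(0,1)$, $\Phi_N$ is positive for small $\alpha$, so the larger root tends to $1$ as $\alpha\to0$. ∎

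### B. Dependence on the width

**Theorem 2.**

*(a) If $r_n\to1$, then $\epsilon_N\to\epsilon_*$, where $\epsilon_*\in(2/11,\,1/5)$ does not depend on $g$.*

*(b) If $g_n=1+b|n|^p$ with $b,p>0$, then $\epsilon_N<\epsilon_{N+1}$ for all large $N$. If $g_n=1+10n^2$, this holds for all $N\ge1$.*

*(c) If $g_n=\rho^{2|n|}$ with $\rho\ge1$, then $\epsilon_N>\epsilon_{N+1}$ for all $N\ge1$.*

*Proof.* Put $h(y)=y^3-y$. The even core equations read
$$h(y_0)=\frac{2\alpha y_1}{r_0},\qquad h(y_n)=\alpha\Big(r_{n-1}y_{n-1}+\frac{y_{n+1}}{r_n}\Big)\quad(1\le n\le N),\tag{12}$$
with $y_{N+1}$ replaced by $-\tau$. Evaluating at a maximum gives $y_n^2\le1+\frac23\sup_m r_m$, uniformly in $N$.

(a) Consider the *front problem*: $\gamma\equiv1$, with a bounded core on $n\le0$ and a tail on $n\ge1$. The maximum principle holds for bounded sequences, so Steps 2–4 apply. They define $C_\infty$, $X_\infty$, $\Phi_\infty$ and $\alpha_\infty$, and (7) gives $\alpha_\infty<1/3$. Let $\epsilon_*$ be the corresponding coupling.

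The uniform bound and the uniqueness of the front core give $C_N\to C_\infty$ uniformly. Also $X_N\ge X_\infty$. By upper semicontinuity, $\limsup\alpha_N\le\alpha_\infty$.

If $\alpha<f(\tau)$, choose $r>1$ with $\alpha r\le f(\tau)$. For large $N$, the series $X_N$ is dominated termwise by the convergent series belonging to $\gamma_{N+1+k}=r^{2k}$. Hence $X_N\to X_\infty$. This applies wherever $\Phi_\infty\ge0$ and $\alpha>0$, so $\liminf\alpha_N\ge\alpha_\infty$.

The same facts show that the smallest roots converge when $0<\alpha<\alpha_\infty$. Thus the plateaus of Theorem 1(a), shifted by $N$, converge sitewise to the front, and (9) holds uniformly for large $N$.

For the lower bound take $\alpha=2/7$ and $\tau=0.55$. The sequence $x_0=1.09$, $x_n=1.26$ $(n<0)$ is a core supersolution, and $0.55\,(0.4)^k$ is a tail supersolution. So $\Phi_\infty\ge f(0.55)-\frac27(1.31)>0$, which gives $\epsilon_*>2/11$.

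(b) Let $\kappa_n=r_n/r_{n+1}$, and suppose that $1<\kappa_{n+1}\le\kappa_n^2$ for $n\ge m$. Take $N>m$. The tail coefficients decrease with $N$, so $X_{N+1}\le X_N$.

To compare the cores, let $y$ solve (12) and set
$$\bar y_{n+1}=\kappa_ny_n+K2^{-n}\quad(m\le n<N),\qquad \bar y_{N+1}=y_N+K2^{-N}.$$
Assume either that $K=0$, or that $K>0$ and $r_n\le2$ for $n\ge m$. For $\kappa,y\ge1$ and $\delta\ge0$,
$$h(\kappa y+\delta)\ge\kappa^3h(y)+(\kappa^3-\kappa)y+2\delta.\tag{13}$$
For $m<n<N$ this gives
$$\alpha\Big(r_n\bar y_n+\frac{\bar y_{n+2}}{r_{n+1}}\Big)\le\alpha\Big(r_{n-1}y_{n-1}+\kappa_n\kappa_{n+1}\frac{y_{n+1}}{r_n}\Big)+\tfrac32K2^{-n}\le h(\bar y_{n+1}).$$
At the last site,
$$\alpha\big(r_N\bar y_N-\tau/r_{N+1}\big)\le h(y_N)+\tfrac43K2^{-N}\le h(\bar y_{N+1}).$$
So $\bar y$ is a supersolution of the $(N+1)$-core at the sites $m+2,\dots,N+1$.

For a power law, $\log\kappa_n\sim p/(2n^2)$, so the assumptions hold for some $m$. By the uniform bound we can choose $K$, independently of $N$, so that $\bar y$ dominates the $(N+1)$-core at site $m+1$. Then, for large $N$,
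$$C_{N+1}\le r_{N+1}(y_N+K2^{-N})<r_Ny_N=C_N.$$

For $g_n=1+10n^2$ we have $1-\kappa_{j-1}^{-2}=(200j^2-120)/(1+10j^2)^2$. This is positive and decreasing on the integers $j\ge1$. Take $m=0$, $K=0$ and $\bar y_0=\kappa_0y_0$. By (13), the supersolution inequalities at sites $0$ and $1$ follow from $\kappa_0^2-1\ge\alpha\max(r_0,2/r_0)$. That holds because $80/41>\sqrt{11}/3$. Hence $C_{N+1}<C_N$ for all $N\ge1$.

In both cases $\Phi_{N+1}>0$ at the fold of $\Phi_N$. Since $\Phi_{N+1}$ is continuous there, $\alpha_{N+1}>\alpha_N$.

(c) Now $X_{N+1}=X_N$. Let $x$ be the $(N+1)$-core, and put $d_n=x_n-x_{n+1}$. For $0\le n\le N$,
$$(c_n-1)d_n-\alpha(d_{n-1}+d_{n+1})=(\gamma_{n+1}-\gamma_n)x_n^3\ge0,$$
where $c_n=\gamma_{n+1}(x_n^2+x_nx_{n+1}+x_{n+1}^2)\ge3$. The boundary values are $d_{-1}=-d_0$ and $d_{N+1}=x_{N+1}+\tau>0$. The maximum principle gives $d_n>0$, so $x_0>x_2$.

Consequently $x_{|n|+1}$ is a supersolution of the $N$-core, strict at $n=0$. Hence $C_N<C_{N+1}$, and as above $\alpha_N>\alpha_{N+1}$. ∎

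### C. Instability of wide states

The linear waves of a wide core have frequencies up to $\sqrt{8\epsilon+16\epsilon^2}$. Those of the tails fill $[1-4\epsilon,1]$. The overlap
$$I=\big(1-4\epsilon,\ \min\{1,\sqrt{8\epsilon+16\epsilon^2}\}\big)$$
is nonempty exactly when $\epsilon>1/16$.

**Theorem 3.** *Let $r_n\to1$ and $1/16<\epsilon<\epsilon_*$. Fix $\omega_0\in I$ and $\delta>0$. For all large $N$, the plateau of Theorem 1(a) has an eigenvalue with $\operatorname{Re}\lambda>0$ and $|\lambda+i\omega_0|<\delta$. In particular, the number of unstable quartets tends to infinity with $N$.*

*Proof.* Shift the lattice so that the last core site is $0$ and the center is $-N$. With $\lambda=-i\omega$ and $\xi=(a,ib)$, problem (3) becomes
$$(H-\omega J)\xi=0,\qquad H=\operatorname{diag}(L_+,L_-),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Instability means $\operatorname{Im}\omega>0$. We first show that the limiting front amplifies reflected waves. We then show that this is incompatible with the absence of unstable eigenvalues.

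*Step 1: the front.* By (9), $gv^2\to0$ exponentially as $n\to+\infty$. In the core, $e_n=\sqrt{1+2\alpha}-x_n$ is bounded and satisfies $2|e_n|\le\alpha(|e_{n-1}|+|e_{n+1}|)$ for $n<0$. Hence $gv^2\to1$ exponentially as $n\to-\infty$.

The operator $L_+$ of the front has trivial kernel. Indeed, its core and tail blocks are invertible, so a null vector is a multiple of the $\tau$-derivative of the profile. The equation at site $1$ would then require $\partial_\tau\Phi_\infty=0$, which fails for $\epsilon<\epsilon_*$.

Put $s_\pm=-1\pm\sqrt{1+\omega^2}$, and define $\zeta,\nu>1$ and $q,k\in(0,\pi)$ for $\omega\in I$ by
$$\epsilon(\zeta+\zeta^{-1})=1-2\epsilon+\omega,\qquad \epsilon(2-\nu-\nu^{-1})=s_-,$$
$$2\epsilon(1-\cos q)=1-\omega,\qquad 2\epsilon(1-\cos k)=s_+.$$
Since the coefficients converge exponentially, the standard contraction argument gives Jost solutions
$$\psi^c\sim(1,1)(-\zeta)^{-n},\qquad \psi^\pm\sim(1,-1)e^{\mp iqn}\qquad(n\to+\infty),$$
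$$\phi^c\sim(1,\omega/s_-)\nu^{n},\qquad \phi^+\sim(s_+,\omega)e^{-ikn}\qquad(n\to-\infty).$$
They are analytic near $\omega_0$, and we choose $\psi^-(\omega)=\overline{\psi^+(\bar\omega)}$. Since $q'<0<k'$, both $\psi^+$ and $\phi^+$ decay when $\operatorname{Im}\omega>0$.

The solutions $\psi^c$ and $\phi^c$ decay fastest at their respective ends. They are therefore given by Volterra series, are analytic near all of $[0,\infty)$, and are real on that half-line.

The bilinear form $\Omega(\xi,\eta)=\xi_n\cdot\eta_{n+1}-\xi_{n+1}\cdot\eta_n$ is independent of $n$ on solutions. Let $W(\omega)=\Omega(\phi^c,\psi^c)$. At $\omega=0$ the second component of $\phi^c$ vanishes. Thus $W(0)$ is the Wronskian of the two decaying solutions of $L_+a=0$, and it is nonzero. The zeros of $W$ are therefore isolated. After moving $\omega_0$ slightly and shrinking $\delta$, we may assume $W(\omega_0)\neq0$.

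*Step 2: amplification.* Let $D^\pm(\omega)$ be the $4\times4$ determinant formed from the data $(\xi_0,\xi_{-1})$ of $\phi^c,\phi^+,\psi^c,\psi^\pm$. We evaluate it at $\omega_0$.

By decay, $\Omega(\phi^c,\phi^+)=\Omega(\psi^c,\psi^\pm)=0$. Subtract a multiple of $\phi^c$ from $\phi^+$, and a multiple of $\psi^c$ from $\psi^+$, so that the results $\phi,\psi$ are $\Omega$-orthogonal to both $\phi^c$ and $\psi^c$. This changes neither the determinants nor the fluxes $j(\xi)=\operatorname{Im}(\bar\xi_n\cdot\xi_{n+1})$. Now
$$|D^+|=|W\,\Omega(\phi,\psi)|,\qquad |D^-|=|W\,\Omega(\phi,\bar\psi)|.$$
In a complexified real symplectic plane, $|\Omega(\phi,\bar\psi)|^2-|\Omega(\phi,\psi)|^2=4j(\phi)j(\psi)$. Computing the fluxes at infinity gives
$$|D^-|^2-|D^+|^2=8W^2(s_+^2+\omega_0^2)\sin k\,\sin q>0.\tag{14}$$

*Step 3: the finite core.* Let $H_N$ be the Dirichlet restriction of the plateau's $H$ to $-N<n<0$. These operators are uniformly bounded. They are nonnegative by (4) with $w=v$.

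If $(H_N-\omega J)\xi=\eta$, then
$$\operatorname{Im}\big(\omega\langle\eta,\xi\rangle\big)=\operatorname{Im}\omega\,\langle\xi,H_N\xi\rangle,\qquad |\omega|\,\|\xi\|\le\|\eta\|+C\langle\xi,H_N\xi\rangle^{1/2}.\tag{15}$$
So the resolvent has norm at most $C/\operatorname{Im}\omega$ on the upper half $U^+$ of a small disc $U=\{|\omega-\omega_0|<\delta\}$. This also holds for $N=\infty$. Let $M_N(\omega)$ be the symmetric $2\times2$ block of the resolvent at site $-1$. Sitewise convergence and the uniform bound give $M_N\to M_\infty$ on $U^+$.

By (9), the plateau has right Jost solutions $\psi_N^c,\psi_N^\pm$. At each site they converge to those of the front, uniformly on $U$. Define
$$F_N^\pm=\det\big[\psi^c_{N,-1}-\epsilon M_N\psi^c_{N,0},\ \ \psi^\pm_{N,-1}-\epsilon M_N\psi^\pm_{N,0}\big].$$
A zero of $F_N^+$ in $U^+$ gives a decaying solution that vanishes at the center. Its odd extension is an unstable eigenfunction.

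Since $\phi^c$ and $\phi^+$ satisfy $\xi_{-1}=\epsilon M_\infty\xi_0$, block elimination gives $D^\pm=\det[\phi^c_0,\phi^+_0]\,F_\infty^\pm$ on $U^+$. Zeros of $F_\infty^+$ are eigenvalues of the front. They are isolated by the analytic Fredholm theorem, because $JH$ is bounded and has real essential spectrum. Fix $\omega_1\in U^+$ with $F_\infty^+(\omega_1)\ne0$.

*Step 4: contradiction.* Suppose that $F_N^+$ has no zeros in $U^+$ along a sequence $N\to\infty$. The ratio $B_N=F_N^-/F_N^+$ is meromorphic in $U$ and analytic in $U^+$. It has modulus one on the real diameter, where $M_N$ is real.

For $e\in\{(1,0),(0,1),(1,1)\}$, the function $m_e=\omega\,e\cdot M_Ne$ has nonnegative imaginary part by (15). Hence $|m_e+i|\ge\max(1,|m_e|)$. Since $F_N^\pm$ is at most quadratic in the entries of $M_N$,
$$\log|F_N^\pm|\le G_N:=C+2\sum_e\log|m_e+i|.$$
The function $G_N-\log|F_N^+|$ is harmonic and nonnegative in $U^+$. It majorizes $\log|B_N|$ and is bounded at $\omega_1$, uniformly in $N$. Harnack's inequality gives
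$$\log|B_N(\omega)|\le C/\operatorname{Im}\omega\qquad(|\omega-\omega_0|\le\delta/2).$$

Now apply the Poisson inequality in the half-disc of radius $\delta/2$. The diameter contributes nothing. For $|\omega-\omega_0|<\delta/4$, the Poisson kernel at a point $\omega'$ of the arc is at most $C\operatorname{Im}\omega\operatorname{Im}\omega'$. Hence $\log|B_N(\omega)|\le C\operatorname{Im}\omega$, uniformly in $N$.

Letting $N\to\infty$ gives $|D^-|\le e^{C\operatorname{Im}\omega}|D^+|$. Letting $\omega\to\omega_0$ then contradicts (14). The last assertion of the theorem follows by using any finite number of disjoint discs. ∎

### D. The extended state

Now let $d\ge1$ be arbitrary, and assume only that $\sigma=\sum_n1/g_n<\infty$. Let $\mathcal E$ be the space with norm $\|u\|_{\mathcal E}=(\sum g_n|u_n|^4)^{1/4}$. By Cauchy–Schwarz,
$$\sum_{|n|\ge R}|u_n|^2\le\Big(\sum_{|n|\ge R}1/g_n\Big)^{1/2}\|u\|_{\mathcal E}^2,$$
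so $\mathcal E$ embeds compactly in $\ell^2$. The energy minus the power is
$$S(u)=\epsilon\sum_{\text{edges}}|u_n-u_m|^2+\tfrac12\|u\|_{\mathcal E}^4-\|u\|_2^2.$$

Call a sitewise solution $u\in C(\mathbb R;\ell^2)$ of (1) *admissible* if $S(u(t))\le S(u(0))<\infty$ for all $t$. Every datum in $\mathcal E$ has one. Indeed, truncations to finite boxes conserve $S$ and the power. Arzelà–Ascoli and the compact embedding give a limit, and Fatou's lemma gives the inequality.

If neighboring values of $g$ have bounded ratios, every solution in $C(\mathbb R;\ell^2)$ with datum in $\mathcal E$ is admissible. To see this, note that $\frac d{dt}|u_n|^2$ involves only the coupling. Gronwall's inequality for $\sum\min(g_n,R)|u_n|^4$ then bounds $\|u\|_{\mathcal E}$ locally in time. The flux of $S$ out of a box is bounded by a constant times the sum of $|u_n|^2+g_n|u_n|^4$ near its boundary. Its time integral vanishes as the box grows, so $S$ is conserved.

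**Theorem 4.** *For every $\epsilon>0$, equation (2) has exactly one positive solution $V\in\ell^2$. It depends continuously on $\epsilon$ in $\mathcal E$ and tends to $g^{-1/2}$ as $\epsilon\to0$. It is orbitally stable: for each $\eta>0$ there is $\delta>0$ such that every admissible solution with $\|u(0)-V\|_{\mathcal E}<\delta$ satisfies*
$$\sup_t\,\inf_\theta\|u(t)-e^{i\theta}V\|_{\mathcal E}<\eta.$$
*If instead $\sigma=\infty$, there is no positive $\ell^2$ solution for $\epsilon<1/(2d)$.*

*Proof.* The functional $S$ is coercive and weakly lower semicontinuous on $\mathcal E$. Its infimum is negative, because the spectrum of $-\Delta$ starts at zero. Since $S(|u|)\le S(u)$, there is a nonzero minimizer $V\ge0$. It solves (2), and it is positive because the lattice is connected.

Now let $V$ be any positive $\ell^2$ solution. Multiplying (2) by $V$ gives $\|V\|_{\mathcal E}^4\le\|V\|_2^2\le\sigma$. Applying (4) to $L_-V=0$ gives
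$$S(u)-S(V)=\epsilon\sum_{\text{edges}}V_nV_m\Big|\frac{u_n}{V_n}-\frac{u_m}{V_m}\Big|^2+\frac12\sum_ng_n\big(|u_n|^2-V_n^2\big)^2.\tag{16}$$
This holds for all $u\in\mathcal E$. The sums converge absolutely because $\epsilon(AV)_n/V_n=2d\epsilon-1+g_nV_n^2$. Hence every positive $\ell^2$ solution is a minimizer, and the minimizers are exactly $e^{i\theta}V$. This proves uniqueness.

Suppose that $S(u^j)\to S(V)$, and rotate each $u^j$ so that $u_0^j\ge0$. By (16), $u^j\to V$ sitewise and $\|u^j\|_{\mathcal E}\to\|V\|_{\mathcal E}$. Therefore $u^j\to V$ in $\mathcal E$. Stability follows, since $S$ is continuous and $S(u(t))\le S(u(0))$.

Changing $\epsilon$ to $\epsilon'$ changes $S(u)$ by at most $4d|\epsilon-\epsilon'|\,\|u\|_2^2$. So the solutions at $\epsilon'\to\epsilon$ form a minimizing family at $\epsilon$, which gives continuity. At $\epsilon=0$, (16) holds with $V=g^{-1/2}$, and positivity fixes the phases.

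Finally, every positive solution has $g_nV_n^2\ge1-2d\epsilon$, which proves the last assertion. ∎

**Theorem 5.** *Put $w=g^{-1/2}$, and suppose that $(\Delta w)_n/w_n\to\beta\in[0,\infty]$ as $|n|\to\infty$. Then the spectrum of (3) at $V$ is purely imaginary. If $\beta=\infty$, it is discrete. If $\beta<\infty$, then $g_nV_n^2\to\mu=1+\epsilon\beta$, and the essential spectrum is*
$$\big\{\pm i\sqrt{s(s+2\mu)}:\ \epsilon\beta\le s\le\epsilon(\beta+4d)\big\}.$$

In one dimension, power laws have $\beta=0$, so the spectrum contains the whole imaginary segment $|\lambda|\le\sqrt{8\epsilon+16\epsilon^2}$. The profile $\rho^{2|n|}$ with $\rho>1$ has $\beta=\rho+\rho^{-1}-2$, which gives two bands separated by a gap.

*Proof.* With $z=V/w$ and $\mu_n=1+\epsilon(\Delta w)_n/w_n$, equation (2) reads
$$\epsilon\sum_{m\sim n}w_nw_m(z_n-z_m)=w_n^2z_n(\mu_n-z_n^2).\tag{17}$$
Multiply by $\chi(z_n)$, with $\chi$ bounded and nondecreasing on $[0,\infty)$, and sum over $n$. The sums converge since $w,V\in\ell^2$, and we obtain
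$$\sum_nw_n^2z_n(\mu_n-z_n^2)\chi(z_n)\ge0.$$
Choose $c\in(0,\frac12)$ smaller than $z_n$ at the finitely many sites where $\mu_n<\frac12$. The choice $\chi=-(c-z)_+$ shows that $z\ge c$.

If $\beta<\infty$, the choice $\chi=\min\{(z-K)_+,1\}$ with $K^2=\sup\mu_n$ shows that $z\le K$. Divide (17) by $w_n^2$ and pass to the limit along sites realizing $\limsup z$ and $\liminf z$. This gives $z_n^2\to\mu$.

Thus $L_-$ and $L_+$ are compact perturbations of $\epsilon(\beta-\Delta)$ and $\epsilon(\beta-\Delta)+2\mu$. The Fourier transform gives the essential spectrum. By (4), $L_+\ge L_-\ge0$, so $L_+L_-$ has nonnegative spectrum and $\lambda$ is imaginary.

If $\beta=\infty$, then $z_n^3-(1-2d\epsilon)z_n\ge\epsilon c\,(Aw)_n/w_n\to\infty$, so $z_n\to\infty$. The linearization is a bounded perturbation of the direct sum of the blocks $z_n^2\left(\begin{smallmatrix}0&1\\-3&0\end{smallmatrix}\right)$, and therefore has compact resolvent. An eigenvector with $\operatorname{Re}\lambda\ne0$ would satisfy $\langle a,L_+a\rangle+\langle b,L_-b\rangle=0$. This forces $a=0$ and then $b=0$. ∎

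## III. Explicit Computations

We now take $g_n=1+10n^2$, so that $r_0=\sqrt{11}$ and $r_1=\sqrt{41/11}$. All our bounds come from explicit sub- and supersolutions. A *single-site state* is a solution with $(-1)^nv_n>0$ and $v_0^2\ge(1-2\epsilon)/3$.

**Theorem 6.** *For $\epsilon>0$, single-site states exist exactly when $\epsilon\le\epsilon_0$, where $3/32<\epsilon_0<0.0946$. The branch from the AC limit ends at $\epsilon_0$ in a nondegenerate fold with the branch of pattern $(-,+,-)$. A mirror pair of asymmetric solutions bifurcates from it at some $\epsilon_0'<\epsilon_0$. For $\epsilon_0'<\epsilon\le\epsilon_0$, it has a real eigenvalue $\lambda>0$.*

*Proof.* For $N=0$, the core equation is $f(y_0)=\alpha(\tau_++\tau_-)/r_0$, with $y_0\ge1/\sqrt3$. Site $1$ gives $\alpha r_0y_0<f_*$. Using these relations in turn yields $\alpha<0.202$, then $y_0>0.93$, then $\alpha<1/8$.

For $\alpha\le1/8$ and $\tau\le1$, we have $y_0>0.95$. The function $C_0=r_0y_0$ then satisfies
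$$C_0>3>r_1,\qquad \partial_\tau C_0=-\frac{2\alpha}{3y_0^2-1},\qquad \partial_\alpha(\alpha C_0)>0,$$
$$|\partial_\tau^2C_0|=\frac{24\alpha^2y_0}{r_0(3y_0^2-1)^3}\le3\alpha^2.$$
These are the only properties of the core used in Step 4 of Theorem 1. The sharp threshold and the fold follow.

For the upper bound, $1-y_0\le f(y_0)/1.85$ and $X_0\ge\alpha\tau$ give $C_0+X_0>3.3$. Hence $\alpha_0<f_*/3.3$ and $\epsilon_0<0.0946$.

For the lower bound take $\alpha=3/26$ and $\tau=0.57$. Then $y_0<0.98$, and $0.57\cdot8^{-k}$ is a tail supersolution. So $\alpha(C_0+X_0)<0.3833<f(0.57)$, which gives $\epsilon_0>3/32$.

Next put $T=f(\tau)-\alpha X_0$ and $\Psi=\partial_\tau T$. Then $\Psi_\tau<0$, $\Psi_\alpha\le0$, and
$$\partial_\tau\Phi_0=\Psi+\frac{2\alpha^2}{3y_0^2-1}.\tag{18}$$
Along the branch, $\Psi$ decreases strictly from $1$. By (18) it is negative at the fold. It therefore vanishes exactly once, at some $\epsilon_0'<\epsilon_0$.

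States with minimal tails and $\tau_\pm=\tau\pm s$ solve $T(\tau\pm s,\alpha)=\alpha C_0(\tau,\alpha)$. Take the mean of these two equations, and their difference divided by $2s$. The resulting system is analytic and even in $s$, and it reduces to $\Psi=\Phi_0=0$ at $s=0$. Its Jacobian $\Psi_\tau\,\partial_\alpha\Phi_0-\Psi_\alpha\,\partial_\tau\Phi_0$ is positive. The implicit function theorem gives the asymmetric pair.

Finally, restrict (3) to odd sequences and conjugate by $(-1)^n$. Up to the factor $1-2\epsilon$, the operators $-L_-$ and $-L_+$ become $1-y^2-\alpha A$ and $1-3y^2-\alpha A$ on $n\ge1$. Both have positive essential spectrum.

The first is positive definite by (4) with $w=x$. By (9), the second has an invertible block on $n\ge2$, and its Schur complement at site $1$ is $\Psi$. When $\Psi<0$, the operator $(-L_-)^{1/2}(-L_+)(-L_-)^{1/2}$ thus has a negative direction and positive essential spectrum. It has an eigenvalue $-\lambda^2<0$, and $\lambda$ is an eigenvalue of (3). ∎

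We can enclose $\epsilon_1$ in the same way.

- At $\alpha=3/19$ and $\tau=0.57$, the pair $(y_0,y_1)=(1.06,1.2)$ is a supersolution of (12), and $0.57\cdot5^{-k}$ is a tail supersolution. They give $\alpha(C_1+X_1)<0.384<f(0.57)$, so $\epsilon_1>0.12$.
- At $\alpha=1/6$, the pair $(1.05,1.18)$ is a subsolution for every $\tau\le1$. It gives $\alpha C_1>0.379>f_*(1-\alpha^2)^{3/2}$, so $\epsilon_1<0.125$.

Together with Theorem 2, this proves
$$\epsilon_0<\epsilon_1<\epsilon_2<\cdots\ \uparrow\ \epsilon_*<1/5.$$

**Table I.** End points of the branches for $g_n=1+10n^2$. The letters are the labels used in [8].

| Branch | Approximate value in [8] | Proved here |
|---|---|---|
| One site (A) | $0.095$ | $0.09375<\epsilon_0<0.0946$; pitchfork, then fold |
| Three in-phase sites (D) | $0.121$ | $0.12<\epsilon_1<0.125$; fold |
| $2N+1$ in-phase sites | not given | fold at $\epsilon_N\uparrow\epsilon_*\in(2/11,1/5)$ |
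| Extended (G) | none found | no end point; orbitally stable |

## IV. Conclusions & Future Challenges

For the profile of [8], widening a centered in-phase state does lengthen its existence interval. However, these intervals stay below $1/5$, and very wide states are unstable for each $\epsilon\in(1/16,\epsilon_*)$. The robustness of the extended state is therefore not a limit of the behavior of finite states. It comes from the fact that this state is the global minimizer in (16).

Several questions remain. Theorem 3 gives no explicit width beyond which instability occurs, and it makes no claim for $\epsilon\le1/16$. The end points of off-center blocks and of general sign patterns are not determined here. In higher dimensions the core has many boundary sites, so sharp thresholds for finite clusters and vortices will require a replacement for the scalar function (10).
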